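\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\p}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\m}{\mathfrak m}
\newcommand{\tH}{\widetilde H}
\newcommand{\bB}{\mathbf B}
\newcommand{\bk}{\boldsymbol\kappa}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Frob}{Frob}
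\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cha}{char}

\begin{document}

\title[Tame norms of generalized Heegner cycles]{Tame universal norms and Iwasawa theory\\of generalized Heegner cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Longo and Vigni described the anticyclotomic Selmer module of an ordinary newform of even weight $\geq4$ and bounded its torsion in terms of generalized Heegner cycles. We give a short proof of their theorem that involves no Kolyvagin system. The Heegner class is a norm from many tamely ramified ring class extensions. Along suitable extensions of this kind, a presentation matrix of the Selmer module deforms to a matrix whose submaximal minors are coprime, and the bound follows from unique factorization in a power series ring.
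\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Perrin-Riou (\cite{PR}) describes the Selmer group of an elliptic curve over the anticyclotomic $\Z_p$-extension of an imaginary quadratic field in terms of Heegner points. After work of Bertolini (\cite{Ber}), one divisibility was proved by Howard (\cite{Ho}), who adapted the Kolyvagin systems of Mazur and Rubin (\cite{MR}). Howard's method was extended to Hida families by Fouquet (\cite{Fouquet}), and to the generalized Heegner cycles of Bertolini, Darmon and Prasanna (\cite{BDP}) by Longo and Vigni (\cite{LV}). In this article we prove the theorem of Longo and Vigni by a more direct method.

Let $f=\sum a_nq^n$ be a newform on $\Gamma_0(N)$, $N\geq3$, of even weight $k\geq4$, with Hecke field $F$. Let $\p\,|\,p$ be a prime of $F$ and $\cO$ the valuation ring of $F_\p$. We write $V$ for the self-dual twist of the $\p$-adic representation of $f$, $T\subset V$ for the stable lattice of \cite[Proposition 3.1]{Nek}, and $A$ for $V/T$. Let $K$ be an imaginary quadratic field with $\cO_K^\times=\{\pm1\}$ in which the primes dividing $N$ split. We work under the hypothesis of \cite{LV}, namely that $(f,K,\p)$ is \emph{admissible}; this is recalled in \S\ref{admissible-subsec}.

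Let $K_\infty=\bigcup_mK_m$ be the anticyclotomic $\Z_p$-extension of $K$, with Galois group $\Gamma_\infty$. Put $\Lambda:=\cO[\![\Gamma_\infty]\!]\simeq\cO[\![X]\!]$ and let $\iota$ be the involution of $\Lambda$ that inverts $\Gamma_\infty$. The Bloch--Kato Selmer groups give two compact $\Lambda$-modules
\[ \hat H^1_f(K_\infty,T):=\varprojlim_mH^1_f(K_m,T),\qquad\cX_\infty:=\Bigl(\varinjlim_mH^1_f(K_m,A)\Bigr)^\vee, \]
where $\vee$ is the Pontryagin dual. Generalized Heegner cycles define a submodule $\HH_\infty$ of the first one (Definition \ref{heegner-dfn}). The result to be proved is \cite[Theorem 1.1]{LV}.

\begin{theorem} \label{main-thm}
If $(f,K,\p)$ is admissible, then there is a pseudo-isomorphism
\[ \cX_\infty\sim\Lambda\oplus M\oplus M, \]
where $M$ is a finitely generated torsion $\Lambda$-module such that $\cha(M)=\cha(M)^\iota$ and $\cha(M)$ divides $\cha\bigl(\hat H^1_f(K_\infty,T)/\HH_\infty\bigr)$.
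\end{theorem}

Our strategy is the following. The modules $\hat H^1_f(K_\infty,T)$ and $\cX_\infty$ are the kernel and cokernel of a square matrix $B$ over $\Lambda$. The Heegner class is a column vector $\kappa$ with $B\kappa=0$, and duality turns it into a row vector $\kappa^*$ with $\kappa^*B=0$. The divisibility amounts to saying that $\kappa\kappa^*$ is a multiple of the adjugate $\adj B$. This would follow from Gauss's lemma if the entries of $\adj B$ were coprime. Now $\kappa$ is a norm from the ring class extension of conductor $\ell$ whenever $\ell$ is inert in $K$ and $a_\ell$ is a \emph{unit}, so the triple $(B,\kappa,\kappa^*)$ deforms along such extensions. The derivative of $B$ is a height pairing, and Chebotarev's theorem provides enough primes $\ell$ for these pairings to span all alternating forms. The submaximal minors of a generic alternating matrix of odd size are coprime. So we apply Gauss's lemma to the deformation and specialize.

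The proof in \cite{LV} constructs Kolyvagin's derivative classes, verifies their local conditions and the finite-singular relations, and then applies Howard's theory. The latter bounds Selmer groups over discrete valuation rings by an induction on auxiliary primes and returns to $\Lambda$ through uniform control theorems. None of these steps occurs here, and neither do the congruence relation for Heegner cycles or Perrin-Riou's recursive formulas. From the theory of cycles we take the Selmer classes of Castella and Hsieh (\cite{CH}), their norm relations and their non-vanishing, as \cite{LV} does. The rest is proved from standard facts about Galois representations and their cohomology.

Later treatments keep either the derivative classes or congruences between modular forms. Mastella and Zerman (\cite{MaZ}) axiomatize the construction of the Kolyvagin system. In weight $2$, Sweeting (\cite{Sw}) and Marannino and Zerman (\cite{MrZ}) streamline the Euler system argument by means of ultraproducts. Longo, Pati and Vigni (\cite{LPV}) obtain an equality of characteristic ideals, under stronger hypotheses, from bipartite Euler systems.

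Several of our ideas have precedents. Tame height pairings go back to Mazur and Tate (\cite{MT}; see also \cite{BD}). The closest model for \S\ref{height-subsec} is the tame deformation in the $p$-converse theorem announced by OpenAI (\cite{OA}), which we know from the account of Burungale and Tian (\cite[\S1.2.2]{BT}). There, one sequence of ring class characters, trivial at the bad places, is chosen so that a limiting pairing, computed from a primitive of a cup product, is non-degenerate on a two-dimensional Selmer group. For quadratic twists, the same mechanism is used to prescribe Cassels--Tate pairings by Smith, Morgan and Skorobogatov (\cite{Sm}, \cite{Mo}, \cite{MS}). Our passage to the limit is a simple case of Taylor--Wiles patching (\cite{TW}). For cyclotomic units, Gras (\cite{Gr}) deduced a main conjecture from norm relations at inert primes, assuming a conjecture on capitulation. The shape $M\oplus M$ comes from Flach's pairing (\cite{Fl}), as it does in \cite{Ho} and \cite{NekSC}. What we add is the passage from tame pairings to an integral divisibility, in \S\S\ref{matrix-subsec}--\ref{family-subsec}.

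\section{Selmer groups in ring class extensions}

In this section we present our Selmer groups by square matrices and establish their self-duality.

\subsection{Admissible triples} \label{admissible-subsec}

Write $h_K$ for the class number of $K$, $\phi$ for Euler's function and $c_f$ for the index in $\cO_F$ of the order generated by the $a_n$.

\begin{definition}
The triple $(f,K,\p)$ is \emph{admissible} if
\begin{enumerate}
\item $p\nmid6N(k-2)!\,\phi(N)c_fh_K$;
\item $p$ is unramified in $F$ and split in $K$, and $a_p\in\cO^\times$;
\item the image of Deligne's representation $G_\Q\to\GL_2(\cO_F\otimes\Z_p)$ contains all matrices with determinant in $(\Z_p^\times)^{k-1}$.
\end{enumerate}
\end{definition}

We assume this from now on. We shall use three properties of $T$.
\begin{itemize}
\item[(T1)] There is a perfect alternating $G_\Q$-equivariant pairing $(\,,):T\times T\to\cO(1)$. At a prime $\ell\nmid Np$ the module $T$ is unramified, and $\Frob_\ell$ has trace $a_\ell\ell^{1-k/2}$ and determinant $\ell$.
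\item[(T2)] If $L/\Q$ is a solvable Galois extension containing $\mu_{p^\infty}$, then $G_L$ has image $\SL(T)$.
\item[(T3)] For $v\,|\,p$, the representation $V$ is crystalline and the decomposition group $G_v$ preserves an exact sequence $0\to T_v^+\to T\to T_v^-\to0$, where $T_v^\pm$ are free of rank $1$. Inertia acts on $T_v^+$ and $T_v^-$ by the powers $k/2$ and $1-k/2$ of the cyclotomic character.
\end{itemize}
For (T1) see \cite[Proposition 3.1]{Nek}, and for the filtration in (T3) see \cite[Theorem 2]{Wi}. Property (T2) follows from (3): the group $\SL_2(\cO)$ is perfect as $p\geq5$, and a Tate twist does not affect commutators. Note that, because of the twist, $T_v^-$ is ramified.

\subsection{Auxiliary primes and characters}

Let $\mathcal L$ be the set of primes $\ell\nmid Np$ that are inert in $K$ and satisfy
\[ \ell\equiv-1\pmod p,\qquad a_\ell\in\cO^\times. \]
The prime of $K$ above $\ell$ is denoted by $\lambda$. Let $\mathcal N\ni1$ be the set of square-free products of primes in $\mathcal L$. Write $K[c]$ for the ring class field of conductor $c$ and, for $n\in\mathcal N$, let $K_m(n)$ be the maximal $p$-extension of $K$ in $K[np^{m+1}]$. Since $p\nmid h_K$, we have $K_m(1)=K_m$, and $K_\infty(n):=\bigcup_mK_m(n)$ has Galois group
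\[ \cG_n=\Gamma_\infty\times\Delta_n,\qquad\Delta_n=\prod_{\ell\mid n}\Delta_\ell \]
over $K$. Here $\Delta_\ell$ is the inertia group at $\lambda$; it is cyclic, of order the $p$-part of $\ell+1$. Fix a complex conjugation $\tau\in G_\Q$. It acts on $\cG_n$ by inversion. The primes $v\,|\,Np$ of $K$ are split over $\Q$, and we choose their decomposition groups so that $G_{\bar v}=\tau G_v\tau$. As is well known, split primes are finitely decomposed in $K_\infty$.

By a \emph{character} we mean a continuous homomorphism $\chi:\cG_n\to R^\times$, where $n\in\mathcal N$ and $R$ is a complete noetherian local $\cO$-algebra with finite residue field. It is trivial modulo the maximal ideal $\m$. Let $T_\chi$ be $T\otimes_\cO R$ with the action of $G_K$ twisted by $\chi$, and define $T^\pm_{v,\chi}$ likewise. Every character of $\cG_n$ is a base change of
\[ \chi_n:\cG_n\longrightarrow\Lambda[\Delta_n]^\times,\qquad\gamma\longmapsto\gamma^{-1}. \]

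\begin{lemma} \label{local-lemma}
\begin{enumerate}
\item If $v\,|\,p$, then $H^0(G_v,T^\pm_{v,\chi})=H^2(G_v,T^\pm_{v,\chi})=0$.
\item If $\ell\in\mathcal L$, then $H^i(G_\lambda,T_\chi)=0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By d\'evissage we may take $R=\cO/\p$ and $\chi=1$. By local duality and the local Euler characteristic formula, it suffices to treat $H^0$. Since $p\geq5$ and $p>k-2$, we have $0<k/2-1<k/2<p-1$, so inertia acts non-trivially on $T_v^\pm/\p$. On $T/\p$, the element $\Frob_\ell$ has determinant $-1$ and non-zero trace. So it has no eigenvalue $\pm1$, and $\Frob_\lambda=\Frob_\ell^2$ fixes no non-zero vector.
\end{proof}

\subsection{Selmer complexes}

Fix a character $\chi:\cG_n\to R^\times$. Let $\Sigma$ be the set of primes of $K$ dividing $Npn$ and $G_\Sigma$ the Galois group of the maximal extension of $K$ unramified outside $\Sigma$. Cochains are continuous, and we omit restriction to $G_v$ from the notation. For $v\,|\,Np$ define a subcomplex of $C^\bullet(G_v,T_\chi)$ by
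\[ U_v:=C^\bullet(G_v,T^+_{v,\chi})\quad\text{if $v\,|\,p$},\qquad U_v:=C^\bullet(G_v/I_v,T^{I_v}\otimes_\cO R)\quad\text{if $v\,|\,N$}, \]
where $I_v$ is the inertia group. In both cases $H^i(U_v)=0$ for $i\geq2$. The Selmer complex (\cite[Chapter 6]{NekSC}) is
\[ C^i(\chi):=C^i(G_\Sigma,T_\chi)\oplus\bigoplus_{v\mid Np}C^{i-1}(G_v,T_\chi)/U_v^{i-1},\qquad d\bigl(x,(y_v)\bigr):=\bigl(dx,(x-dy_v)\bigr), \]
and we denote its cohomology by $\tH^i(\chi)$. The same formulas, with $v$ running over $\Sigma$ and all $U_v$ replaced by $0$, define the compactly supported cohomology $H^i_c(T_\chi)$.

Poitou--Tate duality (\cite[\S5.4]{NekSC}) says that the cup product makes $H^i_c(T_\chi)$ the Pontryagin dual of $H^{3-i}(G_\Sigma,T_\chi^\vee(1))$. For $i=2$ the pairing is
\begin{equation} \label{tate-eq}
\bigl\langle(x,(y_v)),c\bigr\rangle=\sum_{v\in\Sigma}\inv_v(y_v\cup c-\omega),
\end{equation}
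where $\omega$ is any $2$-cochain on $G_\Sigma$ with $d\omega=x\cup c$. Such an $\omega$ exists because $\mathrm{cd}_p(G_\Sigma)\leq2$.

\begin{proposition} \label{matrix-prop}
\begin{enumerate}
\item $\tH^2(\chi)$ is the quotient of $H^2_c(T_\chi)$ by the image of $\bigoplus_vH^1(U_v)$. Hence it is dual to the group of classes in $H^1(G_\Sigma,T_\chi^\vee(1))$ that annihilate $H^1(U_v)$ for all $v\,|\,Np$.
\item $C(\chi)$ is quasi-isomorphic to a complex $R^q\xrightarrow{B_\chi}R^q$ in degrees $1$ and $2$, where the matrix $B_\chi$ has entries in $\m$. This complex is unique up to a change of bases, commutes with base change in $R$, and is unchanged if $n$ is replaced by a multiple.
\end{enumerate}
\end{proposition}

\begin{proof}
The local complexes at $v\,|\,n$ are acyclic by Lemma \ref{local-lemma}, and $H^i(U_v)=0$ for $i\geq2$. The long exact sequence relating $H^i_c(T_\chi)$ to $\tH^i(\chi)$ therefore gives (1), and shows that these groups agree for $i\geq3$.

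The groups $G_\Sigma$, $G_v$ and $G_v/I_v$ have finite $p$-cohomological dimension and finite cohomology on finite $p$-primary modules. For such a group, the cochain complex of a finite free $R$-module is perfect and commutes with derived base change (\cite[Proposition 1.6.5]{FK}). So the same holds for $C(\chi)$. A perfect complex over a local ring has a minimal free model, unique up to isomorphism, whose ranks are the dimensions of the cohomology over the residue field. Thus we may compute these ranks when $R$ is a finite field. In that case $\tH^i(\chi)=0$ for $i\neq1,2$, because $T/\p$ is self-dual and has no $G_K$-invariants by (T2). The Euler characteristic of $C^\bullet(G_\Sigma,T_\chi)$ is $-2$. That of $C^\bullet(G_v,T_\chi)/U_v$ is $-1$ at each of the two primes above $p$, and $0$ at $v\,|\,N$. So $\tH^1(\chi)$ and $\tH^2(\chi)$ have the same dimension.

Finally, by Lemma \ref{local-lemma}, adding a prime of $\mathcal L$ to $\Sigma$ changes neither $H^1(G_\Sigma,T_\chi)$ nor $H^1(G_\Sigma,T_\chi^\vee(1))$. Hence inflation is an isomorphism on $\tH^1(\chi)$ and, by (1), on $\tH^2(\chi)$.
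\end{proof}

We regard the elements of $\tH^1(\chi)=\ker B_\chi$ as column vectors. The kernel of the natural map $\tH^1(\chi)\to H^1(G_\Sigma,T_\chi)$ is a quotient of $\bigoplus_vH^0\bigl(C^\bullet(G_v,T_\chi)/U_v\bigr)$. The terms with $v\,|\,p$ vanish by Lemma \ref{local-lemma}, so this sum is
\begin{equation} \label{kernel-eq}
\bigoplus_{v\mid N}\Bigl(T_\chi^{I_v}\big/(T^{I_v}\otimes_\cO R)\Bigr)^{G_v}.
\end{equation}

\subsection{Bloch--Kato Selmer groups}

For a local field $E$, the subspace $H^1_f(E,V)$ consists of the unramified classes if the residue characteristic is not $p$, and of the crystalline classes otherwise. Its preimage $H^1_f(E,T)$ and its image $H^1_f(E,A)$ are exact annihilators of each other (\cite[Proposition 3.8]{BK}). These local conditions define the Selmer groups $H^1_f$ over number fields. Put $\hat H^1_f(K_\infty(n),T):=\varprojlim_mH^1_f(K_m(n),T)$.

\begin{proposition} \label{BK-prop}
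Shapiro's lemma gives isomorphisms
\[ \tH^1(\chi_n)\simeq\hat H^1_f(K_\infty(n),T),\qquad\tH^2(\chi_1)\simeq\cX_\infty. \]
Moreover, $\cX_\infty\simeq\cX_\infty^\iota$.
\end{proposition}

\begin{proof}
The last isomorphism is induced by $\tau$; in particular, it does not matter which of the two usual actions of $\Lambda$ is put on the Pontryagin dual. The group \eqref{kernel-eq} vanishes because $\Lambda[\Delta_n]$ is flat over $\cO$. The Bloch--Kato conditions are the unramified ones outside $\Sigma$, and they are vacuous at $v\,|\,n$. In view of Proposition \ref{matrix-prop}(1), it remains to check that
\[ H^1(U_v)=\varprojlim_m\bigoplus_{w\mid v}H^1_f\bigl(K_m(n)_w,T\bigr)\qquad\text{for $v\,|\,Np$}. \]
If $v\,|\,N$, then the left side is the limit of the unramified subgroups, and these are contained in $H^1_f$. Equality holds because norm-compatible classes in an unramified $\Z_p$-extension, in residue characteristic different from $p$, are always unramified (\cite[Appendix B.3]{Ru}).

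If $v\,|\,p$, put $E:=K_m(n)_w$. By Lemma \ref{local-lemma} and Shapiro's lemma, $T_v^\pm/\p$ have trivial $H^0$ and $H^2$ over $E$. So $H^1(E,T_v^-)$ is torsion-free and, with $V^+:=T_v^+\otimes F_\p$, the space $H^1(E,V^+)$ has dimension $[E:\Q_p]$ and embeds in $H^1(E,V)$. By the formula $\dim H^1_f=\dim D_{\mathrm{dR}}/\mathrm{Fil}^0+\dim H^0$ (\cite[Corollary 3.8.4]{BK}), the spaces $H^1_f(E,V^+)\subset H^1_f(E,V)$ also have dimension $[E:\Q_p]$. Hence $H^1_f(E,V)=H^1(E,V^+)$ and $H^1_f(E,T)=H^1(E,T_v^+)$.
\end{proof}

\subsection{Self-duality}

The pairing in (T1) extends to $T_\chi\times T_{\chi^{-1}}\to R(1)$. The groups $H^1(U_v)$ for $\chi$ and for $\chi^{-1}$ are orthogonal, because $T_v^+$ is isotropic and $G_v/I_v$ has cohomological dimension $1$. So formula \eqref{tate-eq} defines a pairing
\[ \langle\,,\rangle:\tH^2(\chi)\times\tH^1(\chi^{-1})\longrightarrow R. \]
Conjugation by $\tau$ gives an $R$-linear isomorphism $C(\chi)\simeq C(\chi^{-1})$. On $1$-cochains it is given by $c^\tau(\gamma)=\tau c(\tau\gamma\tau)$, with $\tau$ acting on $T\otimes R$ through $T$. It preserves $\langle\,,\rangle$, since it preserves local invariants. For $c\in\tH^1(\chi)$ we set
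\[ c^*:=\langle\,\cdot\,,c^\tau\rangle. \]
This is a linear form on $\coker B_\chi$, that is, a row vector with $c^*B_\chi=0$. The map $c\mapsto c^*$ is $R$-linear and commutes with base change.

By a \emph{twist} we mean a character $\chi_1\eta$ with values in $\Lambda':=\cO'[\![\Gamma_\infty]\!]$, where $\cO'$ is the valuation ring of a finite extension of $F_\p$ and $\eta:\Delta_n\to(\cO')^\times$ is a homomorphism.

\begin{lemma} \label{star-lemma}
Let $\chi$ be the reduction of a twist to a quotient $R$ of $\Lambda'$. Then $c\mapsto c^*$ has the same kernel as $\tH^1(\chi)\to H^1(G_\Sigma,T_\chi)$, and this kernel is finite.
\end{lemma}

\begin{proof}
The form $c^*$ depends only on the image of $c$ in $H^1(G_\Sigma,T_\chi)$. Conversely, let $c^*=0$. To prove that this image vanishes we may replace $R$ by a finite quotient. Embed the $R$-module $R$ in some $(R^\vee)^j$. This embeds $T_{\chi^{-1}}$ in $T_\chi^\vee(1)^j$, and the cokernel has no invariants by (T2), so the induced map on $H^1$ is injective. The image of $c^\tau$ is zero by Poitou--Tate duality, which proves the first assertion.

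Now consider the term at $v$ in \eqref{kernel-eq}. It is killed by a power of $p$, since $R[1/p]$ is flat over $\cO$. It is also killed by the determinant of $\Frob_v-1$ on $(T/T^{I_v})\otimes\Lambda'$. Modulo the maximal ideal of $\cO'$, this determinant is a non-zero polynomial in $(1+X)^e$, where $e\in\Z_p$ is non-zero because $v$ is finitely decomposed in $K_\infty$. A non-constant power series over a field is transcendental over that field, so the determinant is prime to $p$. Hence \eqref{kernel-eq} is finite.
\end{proof}

The next proof is Flach's argument (\cite{Fl}), carried out over $\Lambda$.

\begin{proposition} \label{square-prop}
The torsion submodule of $\cX_\infty$ is pseudo-isomorphic to $M\oplus M$ for some finitely generated torsion $\Lambda$-module $M$.
\end{proposition}

\begin{proof}
Fix a height one prime $\fP$ of $\Lambda$ and a non-zero $\mu\in\fP$ that kills the torsion of $\cX_\infty=\tH^2(\chi_1)$. Put $R:=\Lambda/\mu$ and $\chi:=\chi_1\bmod\mu$. The connecting maps $\partial:\tH^1(\chi^{\pm1})\to\tH^2(\chi_1^{\pm1})[\mu]$ are surjective. We claim that
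\begin{equation} \label{skew-eq}
\langle\partial b,c\rangle+\langle\partial c,b\rangle=0\quad\text{in $R$},\qquad\text{for $b\in\tH^1(\chi)$, $c\in\tH^1(\chi^{-1})$}.
\end{equation}
Lift the global cocycle $b$ to a cochain $\tilde b$ over $\Lambda$. As $H^2(U_v)=0$, the restriction of $b$ to $G_v$ lifts to a cocycle $b_v$ over $\Lambda$ whose class lies in $H^1(U_v)$. Do the same for $c$, and write
\[ d\tilde b=\mu x,\quad\tilde b=b_v+\mu y_v,\qquad d\tilde c=\mu x',\quad\tilde c=c_v+\mu y'_v. \]
Then $\partial b=(x,(y_v))$ and $\partial c=(x',(y'_v))$. The $3$-cochain $x\cup\tilde c-\tilde b\cup x'=\mu^{-1}d(\tilde b\cup\tilde c)$ is a cocycle, hence equal to some $d\omega_0$. The global cocycle $\tilde b\cup\tilde c-\mu\omega_0$ restricts on $G_v$ to
\[ b_v\cup c_v+\mu(y_v\cup\tilde c+b_v\cup y'_v-\omega_0). \]
Its invariants add up to zero, and $\inv_v(b_v\cup c_v)=0$. Cancel $\mu$ and then reduce modulo $\mu$. Writing $\omega_0=\omega+\omega'$ with $d\omega=x\cup c$ and $d\omega'=-b\cup x'$, we get
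\[ \sum_v\inv_v(y_v\cup c-\omega)+\sum_v\inv_v(b\cup y'_v-\omega')=0. \]
The first sum is $\langle\partial b,c\rangle$. The cup product is graded commutative up to a homotopy $h$ that commutes with restriction (\cite[\S3.4.5]{NekSC}). Since the pairing on $T$ is alternating, this gives
\[ x'\cup b+b\cup x'=dh(x',b),\qquad y'_v\cup b-b\cup y'_v=dh(y'_v,b)+h(x',b). \]
Computing $\langle\partial c,b\rangle$ with the primitive $\omega'+h(x',b)$ of $x'\cup b$, we find the second sum. This proves \eqref{skew-eq}.

By \eqref{skew-eq} and invariance under $\tau$, the form $(b,c)\mapsto c^*(\partial b)$ on $\tH^1(\chi)$ is skew-symmetric. It therefore descends to an alternating $R$-valued form on $\cX_\infty[\mu]$. Now localize at $\fP$. By Lemma \ref{star-lemma}, $c\mapsto c^*$ embeds the right kernel of the square matrix $B_\chi$ in its left kernel. These have the same length, so every $R_\fP$-valued linear form on $(\cX_\infty/\mu)_\fP$ is some $c^*$. As $\cX_\infty[\mu]$ embeds in $\cX_\infty/\mu$, our form is non-degenerate on $\cX_\infty[\mu]_\fP$. The elementary divisors of this $\Lambda_\fP$-module thus occur in pairs. Since $\fP$ was arbitrary, the proposition follows.
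\end{proof}

\section{The universal norm argument}

In this section we bound $\cX_\infty$ in terms of any class that is a norm, in a compatible way, from all the fields $K_\infty(n)$. The result is Theorem \ref{norm-thm}.

\subsection{Tame height pairings} \label{height-subsec}

Fix a twist $\chi:\cG_n\to(\Lambda')^\times$ and a height one prime $\fP$ of $\Lambda'$ such that
\begin{equation} \label{nontrivial-eq}
\bar\chi:=\chi\bmod\fP\quad\text{is non-trivial}.
\end{equation}
Put $D:=\Lambda'/\fP$ and $D_\nu:=D/\m^\nu$, and let $\Phi$ be the fraction field of $D$. Choose $c_1,\dots,c_s\in\tH^1(\bar\chi)$ forming a basis of the right kernel of $B_{\bar\chi}$ over $\Phi$. By Lemma \ref{star-lemma}, the $c_i$ remain independent in $H^1(G_\Sigma,T_{\bar\chi})\otimes\Phi$, and the $c_i^*$ form a basis of the left kernel.

Let $\ell\in\mathcal L$ be prime to $n$. A homomorphism $\psi:\Delta_\ell\to\Z/p^\nu\Z$ defines a character $\bar\chi\cdot(1+\varepsilon\psi)$ with values in the ring of dual numbers $D_\nu[\varepsilon]$. The sequence $0\to D_\nu\xrightarrow{\varepsilon}D_\nu[\varepsilon]\to D_\nu\to0$ gives a connecting map
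\[ \beta_\psi:\tH^1(\bar\chi\bmod\m^\nu)\longrightarrow\tH^2(\bar\chi\bmod\m^\nu). \]
If the matrix of the deformed character is $B_0+\varepsilon B_1$, then $\beta_\psi$ is induced by $B_1$. We call $\bigl(c_j^*(\beta_\psi c_i)\bigr)_{i,j}\in\mathrm M_s(D_\nu)$ the \emph{height matrix} of $\psi$.

\begin{definition}
A matrix $H\in\mathrm M_s(D)$ is \emph{attainable} if for every $\nu\geq1$ there are infinitely many $\ell\in\mathcal L$ with a surjection $\Delta_\ell\to\Z/p^\nu\Z$ whose height matrix is $H\bmod\m^\nu$.
\end{definition}

\begin{proposition} \label{height-prop}
The $\Phi$-span of the attainable matrices contains all alternating matrices.
\end{proposition}

\begin{proof}
Fix cocycles representing the $c_i$, and identify $D(1)$ with $D$ by a basis of $\Z_p(1)$. The class of $c_i\cup c_j^\tau$ in $H^2(G_\Sigma,D(1))$ is trivial at every $v\in\Sigma$. It is therefore trivial, since the kernel of localization on $H^2(G_\Sigma,\mu_{p^\nu})$ is a quotient of the class group and $p\nmid h_K$. Choose $1$-cochains $e_{ij}$ on $G_\Sigma$ with
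\[ de_{ij}=c_i\cup c_j^\tau. \]
Let $L$ be the field generated over $K$ by all $p$-power roots of $\Sigma$-units. It is solvable and Galois over $\Q$, and abelian over $K(\mu_{p^\infty})$. Let $\Omega$ be the set of $g\in G_L\tau$ whose trace on $T$ is a unit; it is non-empty by (T2). For $g\in\Omega$ we have $\bar\chi(g^2)=1$ and $\det(g)=-1$. So $g^2-1=\tr(g)g$ is invertible on $T_{\bar\chi}$, and we may define $H(g)\in\mathrm M_s(D)$ by
\[ H(g)_{ij}:=e_{ij}(g^2)-\bigl((g^2-1)^{-1}c_i(g^2),\,c_j^\tau(g^2)\bigr). \]

\smallskip\noindent{\bf Claim 1.} The matrix $H(g)$ is attainable for every $g\in\Omega$.

\smallskip
Fix $\nu$ and work modulo $\m^\nu$. Take a finite Galois extension of $\Q$ that contains the $p^\nu$-th roots of all $\Sigma$-units and through which $T/p^\nu$, $\bar\chi$ and the functions $c_i,c_i^\tau,e_{ij}$ factor. By Chebotarev's theorem, infinitely many primes $\ell\nmid Npn$ have $g$ as a Frobenius element in this extension. Such an $\ell$ lies in $\mathcal L$ and satisfies $p^\nu\,|\,\ell+1$. Let $\psi:\Delta_\ell\to\Z/p^\nu\Z$ be a surjection.

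Since $\Frob_\lambda=g^2$ acts trivially on $L$, every $\Sigma$-unit is a $p^\nu$-th power in $K_\lambda$. For $v\in\Sigma$, Artin reciprocity applied to a generator of $v^{h_K}$ then gives $h_K\psi(\Frob_v)=0$. Thus $\psi$ vanishes on $G_v$ for all $v\in\Sigma$.

The differential for the deformed character is $c\mapsto dc+\varepsilon\,\psi\cup c$. Hence $\beta_\psi c_i$ is represented by $x=\psi\cup c_i$, with $y_v=0$ for $v\in\Sigma$. On $G_\lambda$ we have $c_i=dt$ with $t=(g^2-1)^{-1}c_i(g^2)$, so we may take $y_\lambda=-\psi\cup t$. In \eqref{tate-eq}, for the set $\Sigma\cup\{\lambda\}$, take $\omega=-\psi\cup e_{ij}$. Only $\lambda$ contributes, and
\[ c_j^*(\beta_\psi c_i)=\inv_\lambda\bigl(\psi\cup(e_{ij}-t\cup c_j^\tau)\bigr). \]
Here $e_{ij}-t\cup c_j^\tau$ is an unramified homomorphism on $G_\lambda$ whose value at $\Frob_\lambda$ is $H(g)_{ij}$. As $\psi$ is totally ramified at $\lambda$, local duality shows that the invariant is $uH(g)_{ij}$, where $u\in(\Z/p^\nu\Z)^\times$ depends only on $\psi$. Replacing $\psi$ by $u^{-1}\psi$ proves Claim 1.

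\smallskip
Let $J\subset G_K$ be the intersection of the kernels of $\bar\chi$ and of the action on $T$. It is normal in $G_\Q$ and fixes $\mu_{p^\infty}$. The $c_i$ and $c_i^\tau$ are homomorphisms on $J$, and
\begin{equation} \label{e-eq}
e_{ij}(\gamma\gamma')=e_{ij}(\gamma)+e_{ij}(\gamma')-\bigl(c_i(\gamma),c_j^\tau(\gamma')\bigr)\qquad\text{for $\gamma\in J$, $\gamma'\in G_K$}.
\end{equation}
Let $\sigma$ be the commutator of $\gamma_1,\gamma_2\in J$, so that $\gamma_1\gamma_2=\sigma\gamma_2\gamma_1$. By \eqref{e-eq}, the matrix $E(\sigma):=(e_{ij}(\sigma))$ has entries
\begin{equation} \label{E-eq}
e_{ij}(\sigma)=\bigl(c_i(\gamma_2),c_j^\tau(\gamma_1)\bigr)-\bigl(c_i(\gamma_1),c_j^\tau(\gamma_2)\bigr).
\end{equation}

\smallskip\noindent{\bf Claim 2.} The matrices $E(\sigma)$ span $\mathrm M_s(\Phi)$.

\smallskip
Put $W_\pm:=T_{\bar\chi^{\pm1}}\otimes_D\Phi$. By (T2), these representations of $G_K$ are absolutely irreducible, and $G_K/J$ has a central element acting on them as $-1$; hence $H^1(G_K/J,W_\pm)=0$. They are not isomorphic, because their determinants differ by $\bar\chi^4$, which is non-trivial by \eqref{nontrivial-eq}. The vectors
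\[ w(\gamma):=\bigl(c_1(\gamma),\dots,c_s(\gamma),c_1^\tau(\gamma),\dots,c_s^\tau(\gamma)\bigr),\qquad\gamma\in J, \]
span a subrepresentation of $W_+^s\oplus W_-^s$. If it were proper, then by Schur's lemma a non-trivial linear combination of the $c_i$, or of the $c_i^\tau$, would vanish on $J$. That combination would be a coboundary, contrary to the independence of the $c_i$. So the $w(\gamma)$ span the whole space. The right side of \eqref{E-eq} is bilinear in $w(\gamma_1)$ and $w(\gamma_2)$, and it yields every elementary matrix when arbitrary vectors are substituted for them. This proves Claim 2.

\smallskip
Finally, fix $g=\gamma_0\tau\in\Omega$. A commutator $\sigma$ as above lies in $G_L\cap J$, so $\sigma g\in\Omega$. For $\gamma\in J$, with $g$ acting through $T$, we have
\[ c_i(g\gamma g^{-1})=\bar\chi(\gamma_0)\,g\,c_i^\tau(\gamma),\qquad c_j^\tau(g\gamma g^{-1})=\bar\chi(\gamma_0)^{-1}g\,c_j(\gamma). \]
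As $\det(g)=-1$ and $(\,,)$ is alternating, \eqref{E-eq} gives $E(g\sigma g^{-1})=-E(\sigma)^{\mathrm t}$. Now $(\sigma g)^2=\sigma\cdot g\sigma g^{-1}\cdot g^2$. The first two factors act trivially on $T_{\bar\chi}$ and are killed by all $c_i$ and $c_i^\tau$, so \eqref{e-eq} yields
\[ H(\sigma g)-H(g)=E(\sigma)-E(\sigma)^{\mathrm t}. \]
The proposition follows from this formula and the two claims.
\end{proof}

\subsection{Coprime minors} \label{matrix-subsec}

Write $Y=(Y_1,\dots,Y_r)$ for a set of variables. For a square matrix $\bB$ of power series in $Y$, let $\bB_l$ be the coefficient of $Y_l$.

\begin{lemma} \label{minor-lemma}
Let $\bB$ be a square matrix over $\Phi[\![Y]\!]$ with $\det\bB=0$. Let $c_1,\dots,c_s$ and $c_1^*,\dots,c_s^*$ be bases of the right and left kernels of $\bB(0)$. Suppose that the span of the matrices $H_l:=(c_j^*\bB_lc_i)_{i,j}$ contains all alternating matrices. Then every common divisor of the entries of $\adj\bB$ is a unit. In particular, $\adj\bB\neq0$.
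\end{lemma}

\begin{proof}
Row and column operations do not change the ideal generated by the entries of $\adj\bB$. Splitting off an identity block, we may assume that $\bB$ has size $s$, no constant term, and linear part $\sum_lY_lH_l^{\mathrm t}$. The linear part has determinant zero. So every alternating matrix of size $s$ is singular, and $s$ is odd. If $s=1$, then $\adj\bB=1$.

Otherwise, substitute for the $Y_l$ linear forms in two variables $Z_1,Z_2$ so that the linear part becomes the tridiagonal alternating matrix with superdiagonal $Z_1,Z_2,\dots,Z_1,Z_2$. Deleting the last row and column gives a minor with initial form $Z_1^{s-1}$. Deleting the first row and column gives one with initial form $Z_2^{s-1}$. A common divisor of the two has non-zero constant term.
\end{proof}

\subsection{Norm-compatible families} \label{family-subsec}

\begin{definition}
A \emph{norm-compatible family} is a collection of classes $\kappa_n\in\hat H^1_f(K_\infty(n),T)$, for $n\in\mathcal N$, such that $\kappa_{n\ell}$ corestricts to $\kappa_n$ whenever $n\ell\in\mathcal N$.
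\end{definition}

Fix such a family. By Proposition \ref{BK-prop} we have $\kappa_n\in\tH^1(\chi_n)$, and corestriction corresponds to base change along $\Lambda[\Delta_{n\ell}]\to\Lambda[\Delta_n]$. So we obtain a class $\kappa_\chi\in\tH^1(\chi)$ for every character $\chi$, compatibly with base change. The product $\kappa_\chi\kappa_\chi^*$ is a square matrix.

\begin{proposition} \label{adj-prop}
For every twist $\chi=\chi_1\eta$ we have $\kappa_\chi\kappa_\chi^*\in\Lambda'\cdot\adj B_\chi$.
\end{proposition}

\begin{proof}
We may assume that $\kappa_\chi\neq0$.

\smallskip\noindent{\bf Step 1: deformation.} Let $\fP$ satisfy \eqref{nontrivial-eq}, and keep the notation of \S\ref{height-subsec}. By Proposition \ref{height-prop} there are attainable matrices $H_1,\dots,H_r$, with $r\geq1$, whose span contains the alternating matrices. For each $\nu$ choose distinct primes $\ell_1,\dots,\ell_r\in\mathcal L$ not dividing $n$ and surjections $\psi_l:\Delta_{\ell_l}\to\Z/p^\nu\Z$ with height matrices $H_l\bmod\m^\nu$. Put
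\[ \cR:=\Lambda'[\![Y_1,\dots,Y_r]\!],\qquad\cR_\nu:=\cR\big/\bigl((1+Y_l)^{p^\nu}-1\bigr)_{l},\qquad\xi_\nu:=\chi\cdot\prod_l(1+Y_l)^{\psi_l}. \]
Then $\xi_\nu$ is a character with values in $\cR_\nu$ that specializes to $\chi$ at $Y=0$. Choose bases so that the triple $(B_{\xi_\nu},\kappa_{\xi_\nu},\kappa_{\xi_\nu}^*)$ specializes to $(B_\chi,\kappa_\chi,\kappa_\chi^*)$, and lift it to $\cR$. As $\cR$ is compact, a subsequence of these lifts converges to a triple $(\bB,\bk,\bk^*)$. The kernels of $\cR\to\cR_\nu$ tend to zero, so
\[ \bB\bk=0,\qquad\bk^*\bB=0,\qquad(\bB,\bk,\bk^*)|_{Y=0}=(B_\chi,\kappa_\chi,\kappa_\chi^*). \]
In particular $\bk\neq0$ and $\det\bB=0$.

The map $\cR_\nu\to D_\nu[\varepsilon]$ that sends $Y_l$ to $\varepsilon$ and the other variables to $0$ takes $\xi_\nu$ to $\bar\chi\cdot(1+\varepsilon\psi_l)$. In the limit we get $(c_j^*\bB_lc_i)_{i,j}=H_l$ in $\mathrm M_s(D)$. So Lemma \ref{minor-lemma} applies to the image of $\bB$ over $\Phi[\![Y]\!]$. It shows that $\adj\bB\neq0$, and that a greatest common divisor $\theta$ of the entries of $\adj\bB$ in the factorial ring $\cR$ satisfies $\theta(0)\notin\fP$.

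Thus $\bB$ has corank one over the fraction field of $\cR$, and the matrices killed by $\bB$ on both sides form a line. This line contains $\bk\bk^*$. It also contains $\theta^{-1}\adj\bB$, whose entries are coprime elements of $\cR$. By Gauss's lemma there is $\theta'\in\cR$ with
\begin{equation} \label{gauss-eq}
\theta\cdot\bk\bk^*=\theta'\cdot\adj\bB.
\end{equation}
Setting $Y=0$, we find that $\kappa_\chi\kappa_\chi^*\in\Lambda'_\fP\cdot\adj B_\chi$.

\smallskip\noindent{\bf Step 2: the case $\eta\neq1$.} Here every height one prime $\fP$ satisfies \eqref{nontrivial-eq}: the character $\bar\chi$ is non-trivial on $\Gamma_\infty$ if $p\in\fP$, and on $\Delta_n$ otherwise. Since $\Lambda'=\bigcap_\fP\Lambda'_\fP$, Step 1 proves the proposition.

\smallskip\noindent{\bf Step 3: the case $\eta=1$.} Now \eqref{nontrivial-eq} fails at the augmentation ideal, so we deduce this case from the previous one. Carry out Step 1 for the height one prime $\fP$ containing $p$. The image of $\theta$ modulo $(\fP,Y)$ is a non-zero power series in $X$, of order $w$, say. Weierstrass division gives
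\[ \theta'=Q\theta+P,\qquad Q\in\cR,\quad P\in\cO'[\![Y]\!][X],\quad\deg_XP<w. \]
Let $\zeta\neq(1,\dots,1)$ be an $r$-tuple of $p$-power roots of unity. Denote by a subscript $\zeta$ the specialization $Y_l\mapsto\zeta_l-1$, with values in the Iwasawa algebra $\Lambda''$ of $\Gamma_\infty$ over a suitable extension of $\cO'$. For large $\nu$ it factors through $\cR_\nu$ and takes $\xi_\nu$ to the twist $\chi_1\prod_l\zeta_l^{\psi_l}$, to which Step 2 applies. Since $\Lambda''$ is compact, we may pass to the limit and obtain
\[ (\bk\bk^*)_\zeta\in\Lambda''\cdot(\adj\bB)_\zeta. \]
By \eqref{gauss-eq}, either $(\adj\bB)_\zeta=0$ or $\theta_\zeta$ divides $\theta'_\zeta$. In the second case $P_\zeta=0$, by the uniqueness of Weierstrass division. So $Y_1P\cdot\adj\bB$ vanishes at every $r$-tuple of $p$-power roots of unity, including the trivial one. A non-zero integral power series in one variable has finitely many zeros in the open unit disc; applying this to one variable at a time, we get $Y_1P\cdot\adj\bB=0$. Hence $P=0$ and $\bk\bk^*=Q\cdot\adj\bB$. It remains to set $Y=0$.
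\end{proof}

\subsection{The structure theorem}

\begin{theorem} \label{norm-thm}
Suppose that there is a norm-compatible family with $\kappa_1\neq0$, and let $M$ be as in Proposition \ref{square-prop}. Then
\begin{enumerate}
\item $\hat H^1_f(K_\infty,T)$ is torsion-free of rank $1$ over $\Lambda$;
\item $\cX_\infty\sim\Lambda\oplus M\oplus M$ and $\cha(M)=\cha(M)^\iota$;
\item $\cha(M)$ divides $\cha\bigl(\hat H^1_f(K_\infty,T)/\Lambda\kappa_1\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{BK-prop}, $\hat H^1_f(K_\infty,T)$ and $\cX_\infty$ are the kernel and cokernel of $B:=B_{\chi_1}$. As $\kappa_1\neq0$, we have $\det B=0$. By Lemma \ref{star-lemma}, $\kappa_1^*\neq0$, so $\adj B\neq0$ by Proposition \ref{adj-prop}. Hence $B$ has corank one. Together with Proposition \ref{square-prop} and the isomorphism $\cX_\infty\simeq\cX_\infty^\iota$, this gives (1) and (2).

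Let $\fP$ be a height one prime of $\Lambda$. Choose bases over $\Lambda_\fP$ in which $B=\mathrm{diag}(\mu_1,\dots,\mu_{q-1},0)$, and let $c$ be the last basis vector of the source. Then $\kappa_1=tc$ for some $t\in\Lambda_\fP$, and $c^*=(0,\dots,0,u)$. Lemma \ref{star-lemma} for $R=\Lambda/\fP$ shows that $u$ is a unit. Proposition \ref{adj-prop} now says that $\mu_1\cdots\mu_{q-1}$ divides $t^2$. The valuation of $\mu_1\cdots\mu_{q-1}$ is twice the length of $M_\fP$, and the valuation of $t$ is the length of $\bigl(\hat H^1_f(K_\infty,T)/\Lambda\kappa_1\bigr)_\fP$. This proves (3).
\end{proof}

\section{The norm-compatible family of generalized Heegner cycles}

We now produce a norm-compatible family whose first term generates $\HH_\infty$.

\subsection{Generalized Heegner cycles}

For $c=np^m$ with $n\in\mathcal N$, let $z_c\in H^1(K[c],T)$ be the class that Castella and Hsieh attach to $f$, the conductor $c$ and the trivial character in \cite[Section 4]{CH}. It comes from the Abel--Jacobi image of a generalized Heegner cycle. We use the following known facts.
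\begin{itemize}
\item[(Z1)] The class $z_c$ lies in $H^1_f(K[c],T)$ (see \cite{CH} and, for the condition at $p$, \cite[Theorem 3.1]{NekAJ}).
\item[(Z2)] For $m\geq1$, and for $\ell\in\mathcal L$ prime to $c$, one has (\cite[Proposition 4.4]{CH})
\begin{align*}
\cores_{K[np^{m+1}]/K[np^m]}(z_{np^{m+1}})&=a_pz_{np^m}-p^{k-2}\res(z_{np^{m-1}}),\\
\cores_{K[c\ell]/K[c]}(z_{c\ell})&=a_\ell z_c.
\end{align*}
\item[(Z3)] If $\varphi$ is a finite order character of $\Gamma_\infty$ of sufficiently large conductor $p^{m+1}$, then the $\varphi$-component of $z_{p^{m+1}}$ in $H^1(K[p^{m+1}],V)\otimes_{F_\p}\bar\Q_p$ is non-zero. This is the analogue of Mazur's conjecture proved in \cite[Section 6]{CH}.
\end{itemize}

\begin{remark}
These facts are also inputs of \cite{LV}, and we take them from \cite{CH} in the same generality as is done there. The running hypotheses of \cite{CH} also ask that $K$ have odd discriminant and that $p\neq k-1$. Our own arguments use neither condition.
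\end{remark}

For $m\geq0$ and $n\in\mathcal N$ put
\[ y_m(n):=\cores_{K[np^{m+1}]/K_m(n)}(z_{np^{m+1}})\in H^1_f(K_m(n),T). \]

\begin{definition} \label{heegner-dfn}
Let $\HH_m$ be the $\Lambda$-submodule of $H^1_f(K_m,T)$ generated by the restrictions of $\cores_{K[1]/K}(z_1)$ and of $y_0(1),\dots,y_m(1)$. As in \cite{LV}, set $\HH_\infty:=\varprojlim_m\HH_m$, the transition maps being corestrictions.
\end{definition}

\subsection{Stabilized classes}

Let $\alpha\in\cO^\times$ be the unit root of $x^2-a_px+p^{k-1}$. Using the usual stabilization (cf. \cite[\S5.2]{CH}), and noting that $a_n=\prod_{\ell\mid n}a_\ell$ is a unit, we define for $m\geq1$
\[ \kappa_{n,m}:=a_n^{-1}\alpha^{-m}\Bigl(y_m(n)-p^{k-2}\alpha^{-1}\res\bigl(y_{m-1}(n)\bigr)\Bigr)\in H^1_f(K_m(n),T). \]

\begin{theorem} \label{heegner-thm}
The sequences $\kappa_n:=(\kappa_{n,m})_{m\geq1}$ form a norm-compatible family. Moreover, $\kappa_1\neq0$ and $\HH_\infty=\Lambda\kappa_1$.
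\end{theorem}

\begin{proof}
For $m\geq1$, the field $K[np^{m+1}]$ is the compositum of $K[np^m]$ and $K_m(n)$, which are linearly disjoint over $K_{m-1}(n)$. So (Z2) gives
\[ \cores\bigl(y_{m+1}(n)\bigr)=a_py_m(n)-p^{k-2}\res\bigl(y_{m-1}(n)\bigr). \]
It also gives $\cores(y_m(n\ell))=a_\ell y_m(n)$ for $m\geq0$. Since $a_p-p^{k-1}\alpha^{-1}=\alpha$, the classes $\kappa_{n,m}$ are compatible under corestriction in both $m$ and $n$.

If $\varphi$ has conductor $p^{m+1}$, then the $\varphi$-component of $\res(y_{m-1}(1))$ is zero. So (Z3) shows that $\kappa_{1,m}\neq0$ for large $m$.

By definition, $\HH_{m+1}=\Lambda\kappa_{1,m+1}+\res(\HH_m)$. In particular $\kappa_1\in\HH_\infty$, and $\cores(\HH_{m+1})=\Lambda\kappa_{1,m}+p\HH_m$. By induction,
\[ \cores_{K_{m+j}/K_m}(\HH_{m+j})=\Lambda\kappa_{1,m}+p^j\HH_m\qquad\text{for all $j\geq1$}. \]
As $\HH_m$ is finitely generated over $\cO$, the image of $\HH_\infty$ in $\HH_m$ is $\Lambda\kappa_{1,m}$. By compactness, $\HH_\infty=\Lambda\kappa_1$.
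\end{proof}

\section{Proof of Theorem \ref{main-thm}}

Apply Theorem \ref{norm-thm} to the family of Theorem \ref{heegner-thm}. Part (2) gives $\cX_\infty\sim\Lambda\oplus M\oplus M$ and $\cha(M)=\cha(M)^\iota$. Since $\HH_\infty=\Lambda\kappa_1$, part (3) says that $\cha(M)$ divides $\cha\bigl(\hat H^1_f(K_\infty,T)/\HH_\infty\bigr)$. \qed

\begin{remark}
We defined $H^1_f(K_m,A)$ by local conditions, following \cite{BK}. The formula in \cite[\S2.1]{LV}, read literally, gives its maximal divisible subgroup. The theorem holds for that reading as well. Indeed, let $\gamma$ be a topological generator of $\Gamma_\infty$. By Proposition \ref{matrix-prop}, and because the unramified classes have finite index in $H^1_f(E,T)$ at primes dividing $N$, the module $\cX_\infty/(\gamma^{p^m}-1)$ maps onto $H^1_f(K_m,A)^\vee$ with finite kernel. So the literal reading replaces $\cX_\infty$ by its image in $\prod_m\bigl(\cX_\infty/(\gamma^{p^m}-1)\bigr)[1/p]$. This operation respects pseudo-isomorphisms, direct sums and $\iota$. It leaves $\Lambda$ unchanged and replaces $M$ by a quotient.
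\end{remark}

\end{document}
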